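\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Toric models of log Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a log Calabi--Yau threefold pair of index one and coregularity zero is log rational if and only if it has a crepant model, with effective boundary, which is generically a $\pp^1$-bundle. We deduce that every such pair on a projective toric threefold is log rational, and that the same holds on every klt degeneration of $\pp^3$. In both settings, pairs of coregularity one are classified up to crepant birational equivalence by an elliptic curve. For $\pp^3$ itself, we obtain a short proof of Ducat's theorem which does not use the classification of singular quartic surfaces.
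\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A log Calabi--Yau pair $(X,B)$ of index one comes with a volume form whose polar divisor is $B$. The pair is \emph{log rational}, or has a \emph{toric model}, if a birational change of coordinates turns this form into the invariant form of an algebraic torus. Log rationality is the first condition that a cluster type pair must satisfy, and it forces the coregularity to be zero. For surfaces, Gross, Hacking, and Keel proved that coregularity zero is also sufficient~\cite[Proposition~1.3]{GHK15}. For threefolds it is not, since $X$ may be irrational~\cite{Kal20}. It is a basic problem to decide which threefold pairs have toric models.

The main positive result is due to Ducat: every pair $(\pp^3,B)$ of index one and coregularity zero is log rational~\cite[Theorem~1.2]{Duc24}. His proof goes through the classification of singular quartics. Building on~\cite{Duc24,AdSFM24}, Moraga and Oda determined which of these pairs are of cluster type, and began to study such boundaries on degenerations of $\pp^3$~\cite{MO26}. For a general rational smooth Fano threefold, Loginov, Moraga, and Vasilkov showed that \emph{some} boundary is log rational~\cite{LMV24}. Much less is known about \emph{all} the boundaries on a given threefold, even a toric one.

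Our first theorem reduces log rationality to the existence of a single ruling. For a plane cubic $C$ with at worst nodes, we set
\[
\Pi_C:=\bigl(\pp^2\times\pp^1,\ C\times \pp^1+\pp^2\times\{0\}+\pp^2\times\{\infty\}\bigr).
\]
This pair is toric when $C$ is a triangle.

\begin{theorem}\label{thm:criterion}
Let $(X,B)$ be a log Calabi--Yau pair of index one and coregularity at most one, where $X$ is a rationally connected threefold. Then, the following conditions are equivalent:
\begin{enumerate}
\item $(X,B)$ is crepant birational to a pair $(X',B')$, with $B'\geq 0$, such that $X'$ has a conic fibration with a rational section;
\item $(X,B)$ is crepant birational to $\Pi_C$, where $C$ is a triangle if the coregularity is zero and a smooth cubic if the coregularity is one.
\end{enumerate}
\end{theorem}

Rational connectedness is automatic in coregularity zero~\cite{KX16}, so (1) characterizes log rational threefold pairs. Earlier criteria, due to Mauri and Moraga~\cite{MM24} and Moraga~\cite{Mor24}, use conic fibrations whose boundary contains two sections (see also~\cite[Section~2]{AdSFMY26}). The content of Theorem~\ref{thm:criterion} is that the horizontal boundary may be an irreducible double section. This is what usually happens when one projects a quartic from a double point.

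Our second theorem extends Ducat's theorem to all toric threefolds. The boundary need not be torus invariant, and the threefold need not be Fano, Gorenstein, or $\qq$-factorial.

\begin{theorem}\label{thm:toric}
Let $X$ be a projective toric threefold and let $(X,B)$ be a log Calabi--Yau pair of index one. If the coregularity is zero, then $(X,B)$ is log rational. If the coregularity is one, then $(X,B)$ is crepant birational to $\Pi_C$ for a smooth cubic $C$.
\end{theorem}

The log rationality of boundaries on toric threefolds is raised as a problem in Moraga's survey~\cite[Section~6]{Mor26}. It is also predicted by the conjectural description of log rational pairs due to Enwright, Figueroa, and Moraga~\cite{EFM24}. To our knowledge, earlier results concern only $\pp^3$ and special weighted projective spaces (see~\cite{Duc24,EFM24,Mor26}).

Next, we turn to klt degenerations of $\pp^3$. The canonical ones were classified by H\"oring and Peternell~\cite{HP24}. The others form an unbounded class which is far from being classified (see, e.g.,~\cite{DVLT26,CL26,MO26}). Nevertheless, we can classify their boundaries birationally.

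\begin{theorem}\label{thm:degenerations}
Let $X$ be a klt degeneration of $\pp^3$ and let $(X,B)$ be a log Calabi--Yau pair of index one. Then, exactly one of the following holds:
\begin{enumerate}
\item $(X,B)$ is plt, and then $X$ is canonical;
\item $(X,B)$ is crepant birational to $\Pi_C$ for a smooth cubic $C$; or
\item $(X,B)$ is log rational.
\end{enumerate}
In particular, every such pair of coregularity zero has a toric model.
\end{theorem}

Here, $X$ need not be toric, and we make no assumption on the quartics that specialize to $B$. Whenever $C$ is smooth in the theorems above, it is isomorphic to a minimal log canonical center of a dlt modification. Thus, its $j$-invariant is a complete crepant birational invariant of these pairs.

The criterion also applies to del Pezzo fibrations.

\begin{corollary}\label{cor:dp}
Let $(X,B)$ be a log Calabi--Yau threefold pair of index one and coregularity zero. Let $X\to\pp^1$ be a fibration whose generic fiber is a smooth del Pezzo surface of degree at least five. If $B$ contains a section, then $(X,B)$ is log rational.
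\end{corollary}

In Section~\ref{sec:examples}, we show that the rational section in Theorem~\ref{thm:criterion} is needed, and that Theorems~\ref{thm:criterion} and~\ref{thm:toric} fail in dimension four. By~\cite{MO26}, log rationality cannot be strengthened to the cluster type property, even on $\pp^3$. We do not determine which of our pairs are of cluster type, nor whether every klt degeneration of $\pp^3$ has a log canonical anticanonical divisor.

\subsection{Strategy of the proof}
Under condition (1) of Theorem~\ref{thm:criterion}, the volume form is $\eta\wedge dz/(z^2-\delta)$, where $\eta$ and $\delta$ come from a rational surface. Suppose that $\delta$ is not a square. Then the pair is determined by the log Calabi--Yau surface $z^2=\delta$ together with its involution. We run an equivariant minimal model program on this surface. By the theorem of Bayle and Beauville~\cite{BB00}, we reach a conic bundle, a Geiser involution, or a Bertini involution. In each case, we find a pencil of planes on which the boundary is a line plus a conic. Tsen's theorem then gives a \emph{new} ruling whose boundary has two sections. The substitutions in the last two cases are in the spirit of the maps in~\cite{Duc24}. The del Pezzo surface of degree two also appears in the study of the family (A.2) in~\cite{MO26}.

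For Theorems~\ref{thm:toric} and~\ref{thm:degenerations}, we pass to a terminal Mori fiber space and look for a ruling. In the toric case, we use the terminal lemma and the list of terminal toric Fano threefolds of Picard rank one. For a degeneration of $\pp^3$, we use the limits of the linear and cubic forms. There are $4$ and $20$ of these, respectively. Together with the canonical bundle formula, these numbers exclude every fibration over a curve or a surface to which the criterion does not apply.

\section{Preliminaries}

We work over $\cc$ and follow~\cite{KM98,Kol13} for singularities of pairs. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibers. We write $\omega\doteq\omega'$ if two forms agree up to a nonzero constant. Tsen's theorem will be used repeatedly: conics and Severi--Brauer varieties over the function field of a complex curve have rational points.

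\subsection{Volume forms and models}
From now on, a \emph{log Calabi--Yau pair} is a projective log canonical pair $(X,B)$ with $B$ reduced and $K_X+B\sim 0$. Its \emph{volume form} $\omega$ satisfies $\ddiv\omega=-B$. A divisor $E$ over $X$ has log discrepancy $a_E(X,B)=1+\ord_E\omega$. The \emph{coregularity} is the dimension of a minimal log canonical center on a dlt modification. It is a crepant birational invariant.

\begin{definition}
A \emph{model} of $(X,B)$ is a normal projective variety $X'$, birational to $X$, on which $\omega$ has no zeros.
\end{definition}

If $B'$ is the polar divisor of $\omega$ on a model $X'$, then $(X',B')$ is a log Calabi--Yau pair crepant birational to $(X,B)$. A birational contraction of a model is a model. So is any variety obtained from a model by extracting divisors of log discrepancy at most one.

\begin{lemma}\label{lem:residue}
Let $(X,B)$ be a log Calabi--Yau threefold pair of coregularity at most one. Let $E$ be a divisor over $X$ along which $\omega$ has a pole. Then, the residue of $\omega$ along $E$ is the volume form of a log Calabi--Yau surface pair of the same coregularity.
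\end{lemma}

\begin{proof}
Choose a dlt modification on which $E$ is a divisor and apply adjunction. The coregularities agree because all minimal log canonical centers of the modification are birational to each other~\cite[Theorem~4.40]{Kol13}.
\end{proof}

On a smooth model of such a surface pair, the boundary is a nonzero reduced curve with at worst nodes. It is singular exactly when the coregularity is zero.

\subsection{Ruled pairs and split pairs}
The following definition expresses condition (1) of Theorem~\ref{thm:criterion} in terms of function fields.

\begin{definition}
A log Calabi--Yau threefold pair $(X,B)$ is \emph{ruled} if there is a subfield $k\supset\cc$ of transcendence degree two with $\cc(X)=k(z)$ and
\[
\omega=\eta\wedge\frac{dz}{q(z)},
\]
where $\eta$ is a $2$-form of $k$ and $q\in k[z]$ has degree at most two. Equivalently, $\omega$ has no zeros on $\pp^1_k$. The pair is \emph{split} if we can moreover arrange that $q(z)=z$.
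\end{definition}

Since $\omega$ has only simple poles, $q$ has two distinct roots when regarded as a binary quadratic form. If these roots lie in $\pp^1(k)$, then the pair is split.

\begin{lemma}[cf.~\cite{Mor24}]\label{lem:split}
Let $(X,B)$ be a split pair of coregularity at most one with $X$ rationally connected. Then, $(X,B)$ satisfies condition \textup{(2)} of Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
Write $\omega=\eta\wedge dz/z$. The field $k$ is the function field of a rationally connected, hence rational, surface. By Lemma~\ref{lem:residue}, $\eta$ is the volume form of a surface pair of the same coregularity. Its minimal resolution is a model. In coregularity zero, we conclude by~\cite[Proposition~1.3]{GHK15}.

In coregularity one, we contract $(-1)$-curves to reach $\pp^2$ or $\mathbb F_n$. A general fiber of $\mathbb F_n$ meets the boundary in two points. Thus, elementary transformations centered on the boundary lead to $\mathbb F_1$. Hence $\pp^2$ is a model of $\eta$, with a smooth cubic as boundary.
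\end{proof}

The next two lemmas concern the generic fiber of a pencil.

\begin{lemma}\label{lem:line}
Let $(X,B)$ be a log Calabi--Yau pair with $\cc(X)=K(x,y)$, where $K=\cc(t)$. Assume that
\[
\omega=\frac{dt\wedge dx\wedge dy}{P(x,y)}
\]
with $P\in K[x,y]$ of degree at most three. If the polar cubic of $\omega$ in $\pp^2_K$ contains a line defined over $K$, then $(X,B)$ is split. In particular, this holds if $\deg P\leq 2$.
\end{lemma}

\begin{proof}
The polar cubic has at worst nodes, by log canonicity. Move the line to infinity by a projective transformation over $K$. Then $P$ has degree two. The conic $P=0$ is either smooth or has a single singular point, which is not at infinity. In both cases it has an affine $K$-point, which we move to the origin.

Write $P=P_1+P_2$ with $P_i$ homogeneous of degree $i$. Set $y=sx$ and $z=P_1(1,s)+xP_2(1,s)$. Then $\cc(X)=\cc(t,s)(z)$ and
\[
\omega=\frac{dt\wedge dx\wedge ds}{P_1(1,s)+xP_2(1,s)}
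\doteq\frac{dt\wedge ds}{P_2(1,s)}\wedge\frac{dz}{z}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:point}
Let $(X,B)$ be a log Calabi--Yau threefold pair with a fibration $X\to\pp^1$. Assume that the generic fiber $S$ is a smooth del Pezzo surface of degree $d\geq 5$ over $K=\cc(t)$. If $C:=B|_S$ has a $K$-point, then $(X,B)$ is ruled.
\end{lemma}

\begin{proof}
Consider smooth projective $K$-surfaces birational to $S$ on which $\omega$ has no zeros and the polar curve has a $K$-point. This class is closed under birational morphisms onto smooth surfaces, because the polar curve maps into the polar curve. It is also closed under blowing up a $K$-point of the polar curve. Indeed, the new polar curve has degree one on the exceptional $\pp^1_K$, so it either contains this curve or meets it in a $K$-point.

We argue by descending induction on $d$, so we may assume that $S$ is minimal. By~\cite{Isk79}, either $S$ is a product of two conics, or $\rho(S)=1$ and $d\in\{5,6,8,9\}$. In the first case $S=\pp^1_K\times\pp^1_K$ and the pair is ruled. If $d=9$, blowing up a $K$-point $p\in C$ gives $\mathbb F_1$, and again the pair is ruled.

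Let $d=8$, $6$, or $5$. No geometric $(-1)$-curve passes through $p$, since the union of such curves would be a $K$-curve of degree at most two. We blow up $p$ and contract, respectively, the two rulings, the three conics, or the five conics through $p$. This gives a del Pezzo surface of degree $9$, $8$, or $9$~\cite[Theorem~2.6]{Isk96}, and the induction applies.
\end{proof}

\subsection{The canonical bundle formula}
We need the following consequence of the nefness of the moduli part (see~\cite{Amb04} and~\cite[Theorem~3.6]{FG14}).

\begin{theorem}\label{thm:cbf}
Let $f\colon X\to Z$ be a fibration with $Z$ $\qq$-factorial. Let $\Gamma\geq0$ be a $\qq$-divisor such that $K_X+\Gamma\sim_\qq f^*L$ and $(X,\Gamma)$ is log canonical over the generic point of $Z$. Then, the discriminant divisor $\Gamma_Z$ is effective and $L-K_Z-\Gamma_Z$ is pseudo-effective.
\end{theorem}

Suppose that $Z$ is a curve and $G$ is a divisor over $X$ with $\ord_Gf^*c=e>0$ for a point $c\in Z$. By definition of the discriminant, the coefficient of $c$ in $\Gamma_Z$ is at least $1-a_G(X,\Gamma)/e$.

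\section{Ruled log Calabi--Yau threefolds}

The goal of this section is to show that ruled pairs are split, and so to prove Theorem~\ref{thm:criterion}.

\begin{notation}\label{not:involution}
Let $(X,B)$ be a ruled pair of coregularity at most one with $X$ rationally connected. In particular, $k$ is rational. Assume that $q$ has no root in $\pp^1(k)$. Completing the square, we may take $q=z^2-\delta$. Let $\iota$ be the involution of $k(\sqrt\delta)$ over $k$ and set $\theta:=\eta/\sqrt\delta$. Then $\iota^*\theta=-\theta$ and
\begin{equation}\label{eq:recover}
\omega=\sqrt\delta\,\theta\wedge\frac{dz}{z^2-\delta}.
\end{equation}
This formula is unchanged if we replace $(\delta,z)$ with $(h^2\delta,hz)$ for $h\in k^*$. The form $\theta$ is twice the residue of $\omega$ along $z^2=\delta$. By Lemma~\ref{lem:residue}, it is the volume form of a surface pair of coregularity at most one.
\end{notation}

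\begin{lemma}\label{lem:equivariant}
The form $\theta$ has a smooth model $S$ on which $\iota$ is biregular and one of the following holds:
\begin{enumerate}
\item there is an $\iota$-equivariant conic bundle $S\to T$; or
\item $S$ is a del Pezzo surface of degree two or one, and $\iota$ is its Geiser or Bertini involution, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth projective surface $S$ on which $\iota$ is biregular and which has a birational morphism to a model of $\theta$. Write $\ddiv\theta=A-D$, where $A,D\geq0$ have no common components. The divisor $A$ is $\iota$-invariant. It is exceptional over the model, so its support is negative definite.

If $A\neq0$, some component $R$ of $A$ satisfies $A\cdot R<0$. Then $K_S\cdot R<0$, so $R$ is a $(-1)$-curve. By negative definiteness, $R$ and $\iota(R)$ are equal or disjoint. We contract them, and the image of $A$ is again negative definite. After finitely many steps, $A=0$.

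Now, we run an $\iota$-equivariant $K_S$-MMP. Since $-K_S\sim D>0$, it ends with a conic bundle or with a del Pezzo surface of invariant Picard rank one. By~\cite[Theorem~1.4]{BB00}, in the latter case we are in (2), or $S=\pp^2$, or $S=\pp^1\times\pp^1$ and $\iota$ exchanges the factors.

In the last two cases, the fixed curve of $\iota$ meets $D$. The blow-up of an intersection point is an equivariant model. For $\pp^2$, this gives (1). For $\pp^1\times\pp^1$, we contract the two rulings through the point and reduce to $\pp^2$.
\end{proof}

Below, $D$ denotes the polar curve of $\theta$ on $S$.

\subsection{Conic bundles}
We separate two cases according to the action of $\iota$ on the base.

\begin{proposition}\label{prop:conic}
In case \textup{(1)} of Lemma~\ref{lem:equivariant}, the pair $(X,B)$ is split.
\end{proposition}

\begin{proof}
The field $K:=\cc(T)^\iota$ is contained in the rational field $k$. Hence $K=\cc(t)$.

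First, assume that $\iota$ acts trivially on $T$. Write $\theta=dt\wedge\alpha$, where $\alpha$ is a $1$-form on the generic fiber. It has no zeros and two simple geometric poles, and $\iota^*\alpha=-\alpha$. An automorphism fixing both poles preserves $\alpha$, so $\iota$ exchanges them. Thus, the quotient of the generic fiber is $\pp^1_K$, with a coordinate $p$ such that the poles form the fiber over $p=\infty$.

We may therefore take $\delta\in K[p]$ of degree two. The forms $\alpha$ and $dp/\sqrt\delta$ have the same divisor, so~\eqref{eq:recover} becomes
\[
\omega=g\,\frac{dt\wedge dp\wedge dz}{z^2-\delta(p)}
\qquad\text{with}\qquad g\in K^*.
\]
The pair is split by Lemma~\ref{lem:line}.

Now, assume that $\iota$ acts nontrivially on $T$. We may take $\delta\in K$ with $\cc(T)=K(\sqrt\delta)$. The generic fiber of $S\to T$ descends to a conic over $K$, so $k=K(p)$. The form $\sqrt\delta\,\theta$ has no zeros on $\pp^1_K$. Hence
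\[
\omega=g\,dt\wedge\frac{dp}{r(p)}\wedge\frac{dz}{z^2-\delta},
\]
where $g\in K^*$ and $r\in K[p]$ has degree at most two. If the binary quadratic form $r$ has a root in $\pp^1(K)$, then the pair is split, using the subfield $K(z)$. So we may assume that $r=p^2-\varepsilon$, where $\varepsilon\in K$ is not a square.

Let $\Gamma$ be the normalization of a horizontal component of $D$. Its function field is $K(\sqrt\delta,\sqrt\varepsilon)$. Up to a constant, the residue of $\theta$ on $\Gamma$ is
\[
\beta=\frac{g\,dt}{\sqrt{\delta\varepsilon}}.
\]
By adjunction on $S$, the form $\beta$ has no zeros and at worst simple poles on $\Gamma$.

For $c\in\pp^1$, let $\nu_c\in\frac12\zz$ be the order at $c$ of the multivalued form $\beta$. Then $\sum_c\nu_c=-2$. Let $n_c\in\{0,1,2\}$ count how many of $\delta$ and $\varepsilon$ have odd order at $c$. Then $2\nu_c\equiv n_c\pmod 2$. If $n_c=0$, the cover $\Gamma\to\pp^1$ is unramified over $c$, so $\nu_c\in\{0,-1\}$. If $n_c>0$, it has ramification index two, so $2\nu_c+1\in\{0,-1\}$. By parity, $\nu_c=-n_c/2$ in this case.

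Neither $\delta$ nor $\varepsilon$ is a square, so $\sum_c n_c\geq4$. Comparing with $\sum_c\nu_c=-2$, we find that $\nu_c=-n_c/2$ for every $c$. Moreover, each of $\delta$ and $\varepsilon$ has odd order at exactly two points.

Change the coordinate $t$ and rescale $p$ and $z$ so that $\varepsilon=t$ and $\delta$ is a squarefree polynomial of degree one or two. Then $g$ has no zeros or poles on $\mathbb A^1$, so it is constant. We obtain
\[
\omega\doteq\frac{dp\wedge dt\wedge dz}{(p^2-t)\,(z^2-\delta(t))}.
\]
Over the field $\cc(p)$, the denominator is a cubic in $(t,z)$ with a linear factor. Lemma~\ref{lem:line} finishes the proof.
\end{proof}

\subsection{Geiser and Bertini involutions}
Both cases are handled by substitutions attached to $(-1)$-curves on $S$.

\begin{lemma}\label{lem:quartic}
Let $(X,B)$ be a log Calabi--Yau pair with $\cc(X)=\cc(x,y,z)$ and
\[
\omega\doteq\frac{dx\wedge dy\wedge dz}{z^2-f(x,y)},
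\]
where $f$ is an affine equation of a smooth plane quartic. Then, the pair is split.
\end{lemma}

\begin{proof}
Let $\ell_1$ and $\ell_2$ be equations of two distinct bitangents. On each of these lines, the quartic is the square of a section of $\mathcal O(2)$. After changing a sign, the two sections agree at the intersection point. They glue and extend to a quadratic form $Q$ on $\pp^2$. Thus $f=Q^2+\ell_1\ell_2h$ with $\deg h\leq2$.

Substitute $z=Q+t\ell_1\ell_2$. Then $z^2-f=\ell_1\ell_2(t^2\ell_1\ell_2+2tQ-h)$, and so
\[
\omega\doteq\frac{dt\wedge dx\wedge dy}{t^2\ell_1\ell_2+2tQ-h}.
\]
The denominator has degree at most two in $(x,y)$, so Lemma~\ref{lem:line} applies.
\end{proof}

\begin{proposition}\label{prop:GB}
In case \textup{(2)} of Lemma~\ref{lem:equivariant}, the pair $(X,B)$ is split.
\end{proposition}

\begin{proof}
In the Geiser case, $S$ is a double plane branched along a smooth quartic $f=0$. The curve $D\in|-K_S|$ is the preimage of a line, which we put at infinity. Then $\theta\doteq dx\wedge dy/\sqrt f$. Taking $\delta=f$ in~\eqref{eq:recover}, we conclude by Lemma~\ref{lem:quartic}.

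In the Bertini case, write
\[
S=\{w^2=f\}\subset\pp(1,1,2,3)_{x_0,x,y,w},\qquad f=y^3+a_2y^2+a_4y+a_6,
\]
where $a_i$ is a form of degree $i$ in $x_0,x$, and $D=\{x_0=0\}$. Let $E$ be a $(-1)$-curve. Since $E+\iota(E)\in|-2K_S|$, we may choose $y$ so that $E+\iota(E)=\{y=0\}$. Then $a_6=r^2$ for a cubic form $r$, with $\iota(E)=\{y=0,\ w=r\}$.

Set $x_0=1$. Then $\theta\doteq dx\wedge dy/w$, and~\eqref{eq:recover} gives $\omega\doteq dx\wedge dy\wedge dz/(z^2-f)$. Substitute $z=r+yu$, and then set $v=y-\frac12(u^2-a_2)$. We get
\[
\omega\doteq\frac{dx\wedge dy\wedge du}{y^2-(u^2-a_2)y+a_4-2ru}
\doteq\frac{dx\wedge du\wedge dv}{v^2-f_1(x,u)},
\]
where $f_1=\frac14(u^2-a_2)^2-a_4+2ru$ has degree four. By Lemma~\ref{lem:quartic}, it remains to show that this quartic is smooth.

Perform the same substitution on $S$, with $u=(w-r)/y$. It shows that $\cc(S)=\cc(x,u)(\sqrt{f_1})$. The poles of $u$ on $S$ are bounded by $D+E$. Let $S\to S_1$ be the contraction of $E$, so that $S_1$ is a smooth del Pezzo surface of degree two. Then $1,x,u$ is a basis of $H^0(S,D+E)=H^0(S_1,-K_{S_1})$. Hence $f_1$ defines the branch quartic of the anticanonical map of $S_1$, which is smooth.
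\end{proof}

\begin{theorem}\label{thm:ruled}
Let $(X,B)$ be a ruled pair of coregularity at most one with $X$ rationally connected. Then, $(X,B)$ satisfies condition \textup{(2)} of Theorem~\ref{thm:criterion}.
\end{theorem}

\begin{proof}
If $q$ has a root in $\pp^1(k)$, the pair is split. Otherwise, it is split by Lemma~\ref{lem:equivariant} and Propositions~\ref{prop:conic} and~\ref{prop:GB}. Now apply Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:dp}]
Clearly (2) implies (1). Under (1), the generic fiber of the conic fibration is a projective line on which $\omega$ has no zeros. So the pair is ruled and Theorem~\ref{thm:ruled} applies. In the corollary, the pair is ruled by Lemma~\ref{lem:point}, and we conclude in the same way.
\end{proof}

\section{Boundaries on toric threefolds}

This section contains the proof of Theorem~\ref{thm:toric}. We start with two threefolds on which the ruling comes from a singular point of the boundary. Combined with Theorem~\ref{thm:ruled}, the first case recovers~\cite[Theorem~1.2]{Duc24}.

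\begin{lemma}\label{lem:P3}
Let $(X,B)$ be a log Calabi--Yau pair of coregularity at most one. Assume that $X=\pp^3$, or that $X\subset\pp^4$ is a quadric of rank four whose vertex is not on $B$. Then, the pair is ruled.
\end{lemma}

\begin{proof}
If $B$ were smooth, the coregularity would be two. So $B$ has a point $p$ of multiplicity at least two, and $X$ is smooth at $p$. The blow-up of $p$ is then a model. If $X=\pp^3$, this blow-up is a $\pp^1$-bundle over $\pp^2$. If $X$ is the quadric, projection from $p$ maps the blow-up birationally onto $\pp^3$. So $\pp^3$ is a model and we are in the first case.
\end{proof}

\begin{notation}\label{not:toric}
Let $(X,B)$ be a log Calabi--Yau pair of coregularity at most one on a toric threefold. Let $M$ and $N$ be the character and cocharacter lattices. Since $\omega$ has no zeros on the torus, we have
\[
\omega=\frac{1}{f}\,\frac{dx_1\wedge dx_2\wedge dx_3}{x_1x_2x_3}
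\]
for a Laurent polynomial $f$. Let $A\subset M$ be its set of exponents. A projective toric variety with the same torus is a model exactly when
\begin{equation}\label{eq:rays}
\langle m,v\rangle\geq-1\quad\text{for all $m\in A$ and all primitive ray generators $v$.}
\end{equation}
We call $n\in N\setminus\{0\}$ \emph{narrow} if $|\langle m,n\rangle|\leq1$ for all $m\in A$. If a narrow vector exists, then the pair is ruled. Indeed, in suitable monomial coordinates $x_3f$ is a polynomial of degree at most two in $x_3$.
\end{notation}

\subsection{Toric Fano threefolds of Picard rank one}

\begin{proposition}\label{prop:rank-one}
In Notation~\ref{not:toric}, assume that $X$ is terminal and $\qq$-factorial of Picard rank one. Then, the pair is ruled.
\end{proposition}

\begin{proof}
By the classification in~\cite{Kas06}, $X$ is $\pp^3$, the quotient of $\pp^3$ by $\mu_5$ acting with weights $(1,2,3,4)$, or a weighted projective space with weights
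\[
(1,1,1,2),\ (1,1,2,3),\ (1,2,3,5),\ (1,3,4,5),\ (2,3,5,7),\ \text{or}\ (3,4,5,7).
\]
Lemma~\ref{lem:P3} covers $\pp^3$. In the other cases, let $v_1,\dots,v_4$ be the ray generators. For $m\in A$, set $\alpha_i=\langle m,v_i\rangle+1\geq0$.

For $\pp(a_1,\dots,a_4)$ we have $\sum a_i\alpha_i=\sum a_i$. Each of the six lists satisfies $3a_4>\sum a_i$. Thus $\alpha_4\leq2$, and $v_4$ is narrow.

For $\pp^3/\mu_5$ we have $\sum\alpha_i=4$, and $n=\frac15\sum iv_i$ belongs to $N$. Then $5\langle m,n\rangle=\sum i\alpha_i-10$ lies between $-6$ and $6$. So $n$ is narrow.
\end{proof}

\subsection{Toric del Pezzo fibrations}
Let $X\to\pp^1$ be a terminal $\qq$-factorial toric Mori fiber space. Its generic fiber is a smooth split toric surface of Picard rank one, hence $\pp^2_K$ with $K=\cc(t)$. Let $h\colon N\to\zz$ be the corresponding surjection and $N_0$ its kernel. The fan has five rays. Three of them are generated by $v_1,v_2,v_3\in N_0$, with $v_1+v_2+v_3=0$. The other two generators $v_\pm$ satisfy $h(v_\pm)=\pm h_\pm$, with $h_\pm>0$.

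\begin{lemma}\label{lem:heights}
Choose $e\in N$ with $h(e)=1$ and write $v_+=h_+e+\sum w_iv_i$. Then, either $h_+=1$, or $h_+=3$ and $w_1,w_2,w_3$ are distinct modulo three. The analogous statement holds for $v_-$.
\end{lemma}

\begin{proof}
Assume that $h_+>1$. All congruences below are modulo $h_+$. For $\{i,j,k\}=\{1,2,3\}$, the cone spanned by $v_+,v_j,v_k$ has type
\[
\tfrac{1}{h_+}(1,\ w_i-w_j,\ w_i-w_k).
\]
By the terminal lemma~\cite{MS84}, the three weights are units and two of them have sum zero. In particular, the $w_i$ are distinct modulo $h_+$, so $h_+\geq3$. Furthermore, for each $i$, either $w_i+1$ is congruent to one of $w_j,w_k$, or $2w_i\equiv w_j+w_k$.

Suppose that $h_+>3$. The first alternative cannot hold for all $i$, as a set of three residues is not invariant under adding one. The second cannot hold for two indices $i$ and $j$, as this gives $3(w_i-w_j)\equiv0$. After relabeling, $w_2\equiv w_1+d$ and $w_3\equiv w_1-d$, and the first alternative holds for $i=2,3$. Thus, $1$ is congruent to one of $-d,-2d$ and also to one of $d,2d$. Each of the four combinations forces $h_+$ to divide $2$ or $3$, a contradiction.
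\end{proof}

\begin{proposition}\label{prop:toric-dp}
In Notation~\ref{not:toric}, assume that $X\to\pp^1$ is a terminal $\qq$-factorial toric Mori fiber space. Then, the pair is ruled.
\end{proposition}

\begin{proof}
Let $C\subset\pp^2_K$ be the polar cubic. An element $m\in A$ contributes to its equation a monomial with exponents $\langle m,v_i\rangle+1$, for $i=1,2,3$. If the cube of a coordinate does not occur, then $C$ contains a coordinate point and Lemma~\ref{lem:point} applies. So we may assume that there are $m_1,m_2,m_3\in A$ with $\langle m_i,v_j\rangle=3\delta_{ij}-1$.

For $a=\sum w_jv_j\in N_0$, set
\[
a_i:=\langle m_i,a\rangle=3w_i-(w_1+w_2+w_3).
\]
These three integers determine $a$, have sum zero, and are congruent modulo three. They are distinct multiples of three if the $w_i$ are distinct modulo three. By~\eqref{eq:rays}, the restriction to $N_0$ of any $m\in A$ is a convex combination of the restrictions of the $m_i$. Hence $\langle m,a\rangle\leq\max_i a_i$. By Lemma~\ref{lem:heights} and symmetry, there are three cases.

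\smallskip
\noindent\emph{Case 1: $h_+=h_-=3$.} The numbers $\langle m_i,v_\pm\rangle$ are multiples of three, so they are nonnegative by~\eqref{eq:rays}. For $a=v_++v_-$, all the $a_i$ are therefore nonnegative, and so $a=0$. Thus, $v_+$ is narrow.

\smallskip
\noindent\emph{Case 2: $h_+=3$ and $h_-=1$.} Take $e=-v_-$, so that $\langle m,e\rangle\leq1$ for all $m\in A$. Write $v_+=3e+a$. The $a_i$ are distinct multiples of three with sum zero, and $a_i\geq-4$ by~\eqref{eq:rays}. Hence they are $-3,0,3$ in some order. For $m\in A$ we get
\[
3\langle m,e\rangle=\langle m,v_+\rangle-\langle m,a\rangle\geq-4.
\]
Thus, $e$ is narrow.

\smallskip
\noindent\emph{Case 3: $h_+=h_-=1$.} For $a=v_++v_-$ we have $a_i\geq-2$. Up to order, $(a_1,a_2,a_3)$ is $(0,0,0)$, $(2,-1,-1)$, $(1,1,-2)$, or $(4,-2,-2)$. That is, $a$ equals $0$, $v_1$, $v_1+v_2$, or $2v_1$.

If $a=0$, then $v_+$ is narrow. If $a=v_1$, then $v_2,v_3,v_+,v_-$ generate the fan of $\pp^3$. This is a model by~\eqref{eq:rays}, so Lemma~\ref{lem:P3} applies.

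If $a=v_1+v_2$, the five vectors generate the rays of a quadric of rank four, which is therefore a model. Its vertex corresponds to the cone spanned by $v_1,v_2,v_+,v_-$. The element $m_3$ takes the value $-1$ on these four vectors, so the boundary misses the vertex. Again, Lemma~\ref{lem:P3} applies.

If $a=2v_1$, then every $m\in A$ with $\langle m,v_1\rangle=-1$ satisfies $\langle m,v_+\rangle=-1$. Use the coordinates given by $N=N_0\oplus\zz v_+$. The restriction of the equation of $C$ to the first coordinate line is then $t^{-1}$ times a binary cubic with coefficients in $\cc$. Thus $C$ has a $K$-point, and Lemma~\ref{lem:point} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Take a small toric $\qq$-factorialization of $X$, followed by a toric $\qq$-factorial terminalization~\cite{Rei83}. The new ray generators lie in the convex hull of the origin and the old ones. By~\eqref{eq:rays}, we obtain a model. The toric MMP then leads to a model which is a terminal $\qq$-factorial toric Mori fiber space.

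If the base is a surface, the fan has two opposite rays, whose generators are narrow. If the base is a curve or a point, we apply Proposition~\ref{prop:toric-dp} or Proposition~\ref{prop:rank-one}. In all cases the pair is ruled, and we conclude by Theorem~\ref{thm:ruled}.
\end{proof}

\section{Boundaries on klt degenerations of \texorpdfstring{$\pp^3$}{P3}}

We now prove Theorem~\ref{thm:degenerations}. A \emph{klt degeneration of $\pp^3$} is a klt Fano threefold $X$ which is the central fiber of a flat projective family $\mathcal X$ over a smooth pointed curve, such that $K_{\mathcal X}$ is $\qq$-Cartier and the other fibers are isomorphic to $\pp^3$. The family enters only through the following standard fact.

\begin{lemma}[cf.~\cite{HP24}]\label{lem:hilbert}
There is a $\qq$-Cartier Weil divisor $H$ on $X$ with $-K_X\sim4H$ and $h^0(X,mH)=\binom{m+3}{3}$ for all $m\geq0$.
\end{lemma}

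\begin{proof}
By Tsen's theorem, the generic fiber is a projective space. Let $\mathcal H$ be the closure of a hyperplane. After shrinking the base, $-K_{\mathcal X}\sim4\mathcal H$, so $\mathcal H$ is $\qq$-Cartier. Set $H=\mathcal H|_X$.

The total space is klt by inversion of adjunction, so the sheaves $\mathcal O_{\mathcal X}(m\mathcal H)$ are Cohen--Macaulay~\cite[Corollary~5.25]{KM98}. They are flat over the base and restrict to $\mathcal O_X(mH)$. The claim follows from the invariance of the Euler characteristic and Kawamata--Viehweg vanishing.
\end{proof}

\begin{notation}\label{not:deg}
Let $(X,B)$ be a log Calabi--Yau pair on a klt degeneration of $\pp^3$. Choose $H$ effective and set $V_m:=H^0(X,mH)\subset\cc(X)$. Then
\[
\cc\subset V_1\subset V_3,\qquad \dim V_1=4,\qquad\text{and}\qquad\dim V_3=20.
\]
Let $\mu\colon Y\to X$ be a $\qq$-factorial terminalization, with $K_Y+\Delta_Y=\mu^*K_X$ and $\Delta_Y\geq0$. Every exceptional divisor satisfies $a_E(X,B)\leq a_E(X,0)\leq1$, so $Y$ is a model. A $K_Y$-MMP leads to a model $(X',B')$ with a terminal Mori fiber space structure $f\colon X'\to Z$.

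Let $H'$ and $\Delta'$ be the push-forwards of $\mu^*H$ and $\Delta_Y$. They are effective $\qq$-divisors, and
\begin{equation}\label{eq:index}
-K_{X'}\sim_\qq4H'+\Delta',\qquad \ddiv g+mH'\geq0\quad\text{for all }g\in V_m\setminus\{0\}.
\end{equation}
The varieties $X$, $X'$, and $Z$ are rationally connected by~\cite{Zha06}.
\end{notation}

\begin{lemma}\label{lem:pencil}
Let $t\colon X'\to\pp^1$ be any fibration. Then, $V_3$ is not contained in $\cc(t)$.
\end{lemma}

\begin{proof}
Assume that $V_3\subset\cc(t)$. For $c\in\pp^1$, consider the prime divisors $G$ on $X$ along which a local parameter at $c$ has order $e_G>0$. There is at least one, since a nonconstant function on $X$ has a zero. Define
\[
d_c:=\min_G\frac{\operatorname{coeff}_GH}{e_G}\qquad\text{and}\qquad P:=\sum_c d_c\,c.
\]
For $m\in\{1,3\}$ we have $V_m=H^0(\pp^1,\lfloor mP\rfloor)$. Therefore
\[
\deg\lfloor3P\rfloor-3\deg\lfloor P\rfloor=19-9=10.
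\]
A point $c$ contributes at most two to the left side, and contributes nothing if $d_c\in\zz$. As $H$ is integral, there are at least five points $c$ with a divisor $G$ such that $e_G\geq2$.

Since $G$ lies on $X$, we have $a_G(X',B')=a_G(X,B)\leq1$. Thus, the discriminant of $(X',B')\to\pp^1$ has degree at least $5/2$. This contradicts Theorem~\ref{thm:cbf}.
\end{proof}

\subsection{Fano threefolds}

\begin{proposition}\label{prop:deg-fano}
In Notation~\ref{not:deg}, if $Z$ is a point, then $X'\cong\pp^3$.
\end{proposition}

\begin{proof}
By~\eqref{eq:index} and Lemma~\ref{lem:hilbert}, we have $(-K_{X'})^3\geq64$. A non-Gorenstein terminal $\qq$-factorial Fano threefold of Picard rank one has degree at most $125/2$~\cite{Pro07}. So $X'$ is Gorenstein, and hence factorial~\cite[Lemma~5.1]{Kaw88}.

The polar divisor $M$ of a nonconstant element of $V_1$ is then an ample Cartier divisor. By~\eqref{eq:index}, $-K_{X'}\equiv rM$ with $r\geq4$. The Kobayashi--Ochiai theorem for log terminal Fano varieties gives $X'\cong\pp^3$ (see~\cite[Section~3.1]{IP99}).
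\end{proof}

\subsection{Del Pezzo fibrations}

\begin{proposition}\label{prop:deg-dp}
In Notation~\ref{not:deg}, if $Z$ is a curve, then $(X,B)$ is ruled.
\end{proposition}

\begin{proof}
We have $Z=\pp^1$. The generic fiber $S$ is a smooth del Pezzo surface of Picard rank one over $K=\cc(t)$. Suppose that $g\in V_m\setminus K$. By~\eqref{eq:index}, its polar divisor $M$ on $S$ satisfies $-K_S\equiv rM$ with $r\geq4/m$. Since $r\leq3$, we get $V_1\subset K$.

By Lemma~\ref{lem:pencil}, such a function $g$ exists for $m=3$. Then $r>1$, so $S$ has no geometric $(-1)$-curves. Hence $S$ is a form of $\pp^2$ or $\pp^1\times\pp^1$. By Lemma~\ref{lem:point}, it suffices to find a $K$-point on $C:=B'|_S$.

As $V_1\subset\cc(t)$ has dimension four, $H'$ contains the pull-back of an effective divisor of degree three. Thus $-K_{X'}\sim_\qq12F+\Gamma$, where $F$ is a fiber and $\Gamma\geq0$. Set
\[
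G:=\tfrac15\Gamma+\tfrac45B',\qquad\text{so that}\qquad K_{X'}+G\sim_\qq-\tfrac{12}{5}F.
\]
Since $12/5>2$, Theorem~\ref{thm:cbf} shows that $(S,G|_S)$ is not log canonical. Choose a rational number $0<\lambda<1$ such that $(S,\lambda G|_S)$ is not klt. Let $W$ be the subscheme defined by its multiplier ideal.

The divisor $\frac15\Gamma|_S$ has degree $3/5$ or bidegree $(2/5,2/5)$. So its multiplicities are less than one, and $W$ is supported on $C$. The divisor $-(K_S+\lambda G|_S)$ is ample, so Nadel vanishing gives $H^0(W,\mathcal O_W)=K$. If $W$ is finite, it is therefore a $K$-point of $C$.

Otherwise, $W$ contains a $K$-curve whose coefficient in $G|_S\sim_\qq-K_S$ is greater than one. Geometrically, this curve is a line or a conic in $\pp^2$, or has bidegree $(1,1)$ in $\pp^1\times\pp^1$. If it is smooth, it has a $K$-point by Tsen's theorem. If it is singular, its unique singular point is a $K$-point.
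\end{proof}

\subsection{Conic bundles}

\begin{proposition}\label{prop:deg-conic}
In Notation~\ref{not:deg}, if $Z$ is a surface, then $f$ has a rational section. In particular, $(X,B)$ is ruled.
\end{proposition}

\begin{proof}
Assume that there is no rational section. Then every closed point of the generic fiber has degree at least two. By~\eqref{eq:index}, $3H'$ has degree at most $3/2$ on this fiber. Hence $V_3\subset\cc(Z)$.

The rational surface $Z$ has Du Val singularities~\cite[Theorem~1.2.7]{MP08}. For $m\in\{1,3\}$, let $M_m$ be the smallest effective divisor on $Z$ that bounds the poles of all elements of $V_m$. Since $f$ is extremal, it maps no divisor to a point. Thus $f^*M_m\leq mH'$.

Let $L$ be $4M_1$ or $M_1+M_3$. The divisor $\Gamma:=4H'+\Delta'-f^*L$ is effective, and $K_{X'}+\Gamma\sim_\qq-f^*L$. It has degree two on the generic fiber, so its horizontal coefficients are at most one. By Theorem~\ref{thm:cbf}, $-K_Z-L$ is pseudo-effective.

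Let $T\to Z$ be the minimal resolution, which is crepant. Let $N_m$ be the smallest effective divisor on $T$ that bounds the poles of $V_m$. It is nef, since it has no fixed components, and it is at most the pull-back of $M_m$. Therefore,
\begin{equation}\label{eq:psef}
-K_T-N_1-N_3\quad\text{and}\quad-K_T-4N_1\quad\text{are pseudo-effective.}
\end{equation}

First, assume that $V_3$ maps $T$ onto a surface. A general member $\Sigma\sim N_3$ of this linear system is integral. These members form a family of dimension $19$, so a general one is not a component of any member of the three-dimensional system given by $V_1$. Hence $V_1$ injects into $H^0(\Sigma,N_1|_\Sigma)$, and $N_1\cdot\Sigma\geq3$. By adjunction,
\[
(K_T+N_3+N_1)\cdot\Sigma\geq-2+3>0.
\]
As $\Sigma$ is nef, this contradicts~\eqref{eq:psef}.

Thus $V_3\subset\cc(t)$, where $t$ defines a pencil on $T$ with integral general member $\ell$. We have $N_1\sim a\ell$ with $a\geq3$. So $P:=-K_T-12\ell$ is pseudo-effective. Adjunction gives
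\[
0\leq P\cdot\ell\leq2-11\ell^2.
\]
Hence $\ell^2=0$ and $-K_T\cdot\ell\leq2$, and $t$ is a morphism on $T$.

Suppose that a $(-2)$-curve $R$ satisfies $R\cdot\ell>0$. Then $R+2\ell$ is nef, while $P\cdot(R+2\ell)\leq-12+4<0$. This is impossible. So $t$ contracts the exceptional curves of $T\to Z$ and descends to a fibration $Z\to\pp^1$. Its composition with $f$ contradicts Lemma~\ref{lem:pencil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerations}]
Assume that $(X,B)$ is plt. Its log discrepancies are integers, so every exceptional divisor satisfies $a_E(X,0)\geq a_E(X,B)\geq1$. Thus $X$ is canonical, and the coregularity is two.

Assume that $(X,B)$ is not plt. Its non-klt locus is the ample divisor $B$, which is connected. By the Koll\'ar--Shokurov connectedness theorem, the boundary of a dlt modification is connected. We may choose the modification to extract a divisor. Then two boundary components meet, so the coregularity is at most one.

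By Propositions~\ref{prop:deg-fano},~\ref{prop:deg-dp}, and~\ref{prop:deg-conic}, either the pair is ruled or $\pp^3$ is a model. In the latter case, it is ruled by Lemma~\ref{lem:P3}. Theorem~\ref{thm:ruled} now gives (2) in coregularity one and (3) in coregularity zero.
\end{proof}

\section{Examples}\label{sec:examples}

We finish with two examples that mark the limits of our theorems. Both come from the known pairs of coregularity zero on cubic threefolds (see~\cite{Kal20,Mor24}).

\begin{example}\label{ex:cubic}
Let $V\subset\pp^4$ be a smooth cubic. Choose hyperplanes $H_1$ and $H_2$ such that each $V\cap H_i$ is smooth and $V\cap H_1\cap H_2$ is an irreducible nodal cubic. By inversion of adjunction, $(V,(H_1+H_2)|_V)$ is a log Calabi--Yau pair of coregularity zero. The blow-up of a line in $V\cap H_1$ is a model, and it is a conic bundle over $\pp^2$. However, $V$ is irrational~\cite{CG72}. Thus, the rational section cannot be dropped from Theorem~\ref{thm:criterion}.
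\end{example}

\begin{example}
With the same notation, $(\pp^4,V+H_1+H_2)$ is a log Calabi--Yau pair of coregularity zero on a toric fourfold. The product of the pair in Example~\ref{ex:cubic} with $(\pp^1,\{0\}+\{\infty\})$ is a pair of coregularity zero on a $\pp^1$-bundle. Both have a log canonical place birational to $V$. Every log canonical place of a toric pair is rational, so neither pair is log rational. Hence, Theorems~\ref{thm:criterion} and~\ref{thm:toric} do not extend to fourfolds.
\end{example}

\begin{thebibliography}{AdSFMY26}

\bibitem[AdSFM24]{AdSFM24} E.~Alves da Silva, F.~Figueroa, and J.~Moraga, \emph{Algebraic tori in the complement of quartic surfaces}, arXiv:2411.03506.

\bibitem[AdSFMY26]{AdSFMY26} E.~Alves da Silva, F.~Figueroa, J.~Moraga, and J.~I.~Y\'a\~nez, \emph{Cluster type smooth Fano threefolds}, arXiv:2610.36656.

\bibitem[Amb04]{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004).

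\bibitem[BB00]{BB00} L.~Bayle and A.~Beauville, \emph{Birational involutions of $\pp^2$}, Asian J. Math. 4 (2000).

\bibitem[CL26]{CL26} J.~A.~Chen and Y.~Lee, \emph{Weighted projective spaces admitting $\qq$-Gorenstein smoothings to $\pp^3$}, arXiv:2609.37242.

\bibitem[CG72]{CG72} C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

\bibitem[DVLT26]{DVLT26} K.~DeVleming, J.~Li, and S.~Torres, \emph{Weighted projective degenerations of $\pp^n$}, arXiv:2606.21660.

\bibitem[Duc24]{Duc24} T.~Ducat, \emph{Quartic surfaces up to volume preserving equivalence}, Selecta Math. 30 (2024).

\bibitem[EFM24]{EFM24} J.~Enwright, F.~Figueroa, and J.~Moraga, \emph{Log Calabi--Yau pairs of birational complexity zero}, arXiv:2404.05878.

\bibitem[FG14]{FG14} O.~Fujino and Y.~Gongyo, \emph{On the moduli b-divisors of lc-trivial fibrations}, Ann. Inst. Fourier 64 (2014).

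\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).

\bibitem[HP24]{HP24} A.~H\"oring and T.~Peternell, \emph{Klt degenerations of projective spaces}, arXiv:2403.05250.

\bibitem[Isk79]{Isk79} V.~A.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).

\bibitem[Isk96]{Isk96} V.~A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

\bibitem[IP99]{IP99} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Kal20]{Kal20} A.-S.~Kaloghiros, \emph{Some examples of Calabi--Yau pairs with maximal intersection and no toric model}, in Birational geometry and moduli spaces, Springer INdAM Ser. 39, 2020.

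\bibitem[Kas06]{Kas06} A.~M.~Kasprzyk, \emph{Toric Fano three-folds with terminal singularities}, Tohoku Math. J. 58 (2006).

\bibitem[Kaw88]{Kaw88} Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[KX16]{KX16} J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016).

\bibitem[LMV24]{LMV24} K.~Loginov, J.~Moraga, and A.~Vasilkov, \emph{Toric models of smooth Fano threefolds}, arXiv:2407.09420.

\bibitem[MM24]{MM24} M.~Mauri and J.~Moraga, \emph{Birational complexity and dual complexes}, arXiv:2402.10136.

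\bibitem[Mor24]{Mor24} J.~Moraga, \emph{Birational complexity of log Calabi--Yau $3$-folds}, arXiv:2405.18516.

\bibitem[Mor26]{Mor26} J.~Moraga, \emph{Cluster type varieties}, arXiv:2602.23584.

\bibitem[MO26]{MO26} J.~Moraga and T.~Oda, \emph{Cluster type boundaries on $\pp^3$}, arXiv:2611.35850.

\bibitem[MP08]{MP08} S.~Mori and Yu.~G.~Prokhorov, \emph{On $\qq$-conic bundles}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem[MS84]{MS84} D.~R.~Morrison and G.~Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984).

\bibitem[Pro07]{Pro07} Yu.~G.~Prokhorov, \emph{The degree of $\qq$-Fano threefolds}, Sb. Math. 198 (2007), arXiv:math/0610026.

\bibitem[Rei83]{Rei83} M.~Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and geometry II, Progr. Math. 36, 1983.

\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\qq$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

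\end{thebibliography}

\end{document}
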